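# Finite approximation of free groups: p-group kernels, optimal graph classes and elementary bounds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Definitions

Let $A$ be a finite nonempty alphabet, $F(A)$ the free group on $A$, and $M$ a finite $A$-generated inverse monoid. Words are taken over $A\cup A^{-1}$, and $[w]_X$ is the value of $w$ in $X$.

Graphs are finite and may have loops and multiple edges. Each edge $k$ is oriented from $\alpha k$ to $\omega k$. A *labelling* assigns a word to each edge, and the inverse word to the reversed edge. It *commutes* over a group if the label of every closed walk has value $1$ there. The *circumference* of a graph is the greatest length of a simple cycle.

Call an $A$-generated group $H$ **adequate** for $M$ and a graph $\mathcal E$ if, for every labelling $v$ of $\mathcal E$ commuting over $H$, there is a labelling $u$ commuting over $F(A)$ with
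$$[u(k)]_M=[v(k)]_M\quad\text{and}\quad [u(k)]_H=[v(k)]_H\qquad\text{for all edges }k .$$

Throughout, $Q$ is a finite $A$-generated group that *extends* $M$, meaning that $[w]_M$ is idempotent whenever $[w]_Q=1$. Such a group always exists. An *expansion* of $Q$ is a group with a generator-preserving homomorphism $h\mapsto\bar h$ onto $Q$. We put $m=|Q||A|$, and fix a prime $p$ and an integer $n\ge2$.

### Previous results

Ash's theorem [2] provides a finite $H$ as above, without the condition on $H$-values. For that weaker statement, the kernel of $H\to Q$ can be a $p$-group [3].

The strongest result I know is the main theorem of Auinger, Bitterlich and Otto [5, Theorem 4.1]: *some finite group is adequate for $M$ and all connected graphs on at most $n$ vertices.* It builds on Otto's coset-acyclic groups [10, 11] and on the solution of the Henckell–Rhodes problem on finite $F$-inverse covers [4].

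Those constructions repeatedly form permutation groups on sets built from the preceding group. They give no control of composition factors, and the size bound one reads off is an exponential tower whose height grows with $m$. Moreover, [5, Theorem 5.4] shows that the iterated universal abelian expansions of $Q$, which prove Ash's theorem, cannot prove the stronger one.

### New results

Nevertheless, $p$-group kernels always suffice, and the number of vertices need not be bounded.

**Theorem A.** *There is a finite $A$-generated expansion $H_n$ of $Q$ whose kernel is a $p$-group of derived length at most $m\lceil\log_2n\rceil$, such that:*

1. *$H_n$ is adequate for $M$ and every graph on at most $n$ vertices.*
2. *If $n$ is large enough in terms of $c$ and $m$, then $H_n$ is adequate for $M$ and every graph of circumference at most $c$.*

Thus if $Q$ is a $p$-group, is solvable, or has odd order, the adequate group can be chosen with the same property. The hypothesis on $Q$ is necessary, since a group adequate for a single loop itself extends $M$.

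Both the class of graphs and the order of growth of the derived length are optimal.

**Theorem B.**

1. *There is an $M$ for which no finite group is adequate for all members of a class of graphs of unbounded circumference.*
2. *Suppose that $|A|\ge2$, that no letter is trivial in $Q$, and that $n\ge5$. Let $M$ be the Margolis–Meakin expansion of $Q$. Every group adequate for $M$ and all cycles of length at most $n$ expands $Q$. Its kernel, if solvable, has derived length greater than $(m-|Q|-1)\lfloor\log_4(n/5)\rfloor$.*

For $n\ge20$ the last bound is $\Omega(m\log n)$.

If redundant generators of $M$ are allowed, three exponentials replace the tower.

**Theorem C.**

1. *The map $A\to M$ extends to a finite alphabet $A'\supseteq A$ for which some $A'$-generated group $H$ is adequate for $M$ and all graphs on at most $n$ vertices. The group $H$ maps onto $Q$ with $p$-group kernel, and*
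$$|H|\le |Q|\,p^{\,p^{5(mn)^m}} .$$
2. *$M$ has an $F$-inverse cover of order at most $|M|\,|Q|\,p^{m^m}$.*
3. *For every $k\ge1$ there is a $p$-group of order at most $p^{(8k)^{n^{k-1}}}$, minimally generated by $k$ elements of order $p$, that has no coset cycle of length at most $n$ in the sense of [10].*

I do not obtain an elementary bound over the original alphabet. I also do not settle the question in [5] of whether $H$ can be relatively free.

The proofs do not use the group constructions of [4, 5, 10, 11]. The only nonstandard result quoted is Fact 1 below.

## 2. Distances and scaffolds

Let $\Gamma$ be the Cayley graph of $Q$. Its edge set is $E=Q\times A$, so $|E|=m$, and $Q$ acts on it from the left. Let $\operatorname{co}_q(w)\subseteq E$ be the set of edges used by the walk labelled $w$ that starts at $q$.

**Fact 1** (Margolis–Meakin [7]; also proved in [5, §4.2]). *If $[v]_Q=[w]_Q$ and $\operatorname{co}_q(w)\subseteq\operatorname{co}_q(v)$, then $[v]_M\le[w]_M$, that is, $[v]_M=[vv^{-1}w]_M$.*

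A *distance* on a set $X$ is a symmetric map $d:X\times X\to2^E$ with
$$d(x,x)=\varnothing,\qquad d(x,z)\subseteq d(x,y)\cup d(y,z).$$
It is *$n$-folding* if the following holds. For every cyclic sequence $(x_i)_{i\in\mathbb Z/l}$ with $3\le l\le n$, writing $S_i=d(x_{i-1},x_i)$, there are $i$ and $z\in X$ with
$$d(x_{i-1},z)\subseteq S_{i-1}\cap S_i,\qquad d(z,x_i)\subseteq S_i\cap S_{i+1}.\tag{1}$$

A set or graph *over $X$* comes with a map, not necessarily injective, from its elements or vertices to $X$. We measure distances through this map. In a tree $\mathcal T$ over $X$, let $d_{\mathcal T}(x,y)$ be the union of the distances of the edges on the path from $x$ to $y$. Always $d_{\mathcal T}\supseteq d$.

A *scaffold* for a graph $\mathcal E$ over $X$ is a tree $\mathcal T$ over $X$ that contains the vertices of $\mathcal E$ and satisfies $d_{\mathcal T}(x,y)=d(x,y)$ for every edge $xy$ of $\mathcal E$. By deleting leaves and suppressing vertices of degree two, we may arrange that all additional vertices have degree at least three. We call such a scaffold *reduced*.

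The next lemma is an abstract form of the arborisation argument of [2, §7] and [5, §4.2].

**Lemma 2.** *If $d$ is $n$-folding, every graph over $X$ on at most $n$ vertices has a scaffold.*

*Proof.* First consider cycles, by induction on the length $l$. The cases $l\le2$ are trivial. Otherwise choose $i,z$ as in (1), and replace the two vertices $x_{i-1},x_i$ by one new vertex over $z$. Then $d(x_{i-2},z)\subseteq S_{i-1}$ and $d(z,x_{i+1})\subseteq S_{i+1}$. Take a scaffold for the shorter cycle and attach $x_{i-1},x_i$ as leaves at $z$. This is a scaffold for the original cycle.

For a general graph we may assume connectivity, by adding edges. Start with a spanning tree, which is its own scaffold, and add the other edges one at a time. Let $\mathcal T$ be the current reduced scaffold, $xy$ the next edge, and $P$ the path from $x$ to $y$ in $\mathcal T$.

Each vertex of $P$ is either an original vertex or carries a side branch containing one. So $P$ has at most $n$ vertices, and the cycle $P+xy$ has a scaffold $\mathcal Y$. Delete the edges of $P$ from $\mathcal T$ and insert $\mathcal Y$. The result is a tree, and each deleted edge has been replaced by a path with the same total distance. Hence it is a scaffold for the enlarged graph. ∎

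To cover Theorem C as well, we allow an alphabet $A'\supseteq A$ in which each new letter $b$ abbreviates an $A$-word $b^\flat$. The $M$-value, the $Q$-value and the sets $\operatorname{co}_q$ of an $A'$-word are defined by expanding these abbreviations. Fact 1 remains valid.

A distance on an $A'$-generated expansion $H$ of $Q$ is *exact* if $d(x,y)$ is always the least member, under inclusion, of
$$\{\operatorname{co}_{\bar x}(w):\ x[w]_H=y\}.$$

**Lemma 3.** *Let $d$ be an exact distance on $H$. If $\mathcal E$ has a scaffold for every map from its vertices to $H$, then $H$ is adequate for $M$ and $\mathcal E$.*

*Proof.* Let $v$ commute over $H$. Then there is a map $\phi$ from the vertices to $H$ with $\phi(\alpha k)[v(k)]_H=\phi(\omega k)$ for all $k$. Take a scaffold for $\phi$, and label each of its edges by a word attaining the minimum in the definition of exactness. Let $w(k)$ be the label of the tree path from $\alpha k$ to $\omega k$.

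The labelling $w$ commutes over the free group, and $[w(k)]_H=[v(k)]_H$. With $q=\overline{\phi(\alpha k)}$ we have
$$\operatorname{co}_q(w(k))=d(\alpha k,\omega k)\subseteq\operatorname{co}_q(v(k)).$$
By Fact 1, the labelling $u(k)=v(k)v(k)^{-1}w(k)$ is as required. ∎

## 3. The p-group expansion

For a group $K$ put $\Phi(K)=[K,K]K^p$. Let $\ell=\lceil\log_2n\rceil$ and define
$$G=F(E)\Big/\Big\langle\!\Big\langle\,\Phi^{\ell|T|}\big(F(T)\big)\ :\ T\subseteq E\,\Big\rangle\!\Big\rangle .\tag{2}$$
The relations for $T=E$ make $G$ a finite $p$-group of derived length at most $\ell m$. The additional relations for smaller $T$ distinguish $G$ from the groups excluded by [5, Theorem 5.4].

The action of $Q$ on $E$ induces an action on $G$. Let $G_S$ be the subgroup generated by $S\subseteq E$. Deleting the letters outside $S$ preserves the relations, and so defines a retraction $\rho_S:G\to G_S$. Since $\rho_S\rho_T=\rho_{S\cap T}$, we have $G_S\cap G_T=G_{S\cap T}$. Hence each $g$ has a *content* $C(g)$, the least $S$ with $g\in G_S$.

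We use the following observation to check that representations factor through $G$.

> **(U)** If $\Phi^j(K)$ acts trivially on the factors of a filtration of length at most $n$ of an $\mathbb F_pK$-module, then $\Phi^{j+\ell}(K)$ acts trivially on the module.

Indeed, let $J$ be the algebra of endomorphisms that strictly lower the filtration. Then $\Phi(1+J^i)\subseteq1+J^{2i}$ and $J^{2^\ell}=0$.

### No short coset cycles

Call a sequence $S_1,\dots,S_l$ of sets of generators *acyclic* if, whenever $g_i\in G_{S_i}$ and $g_1\cdots g_l=1$, some $i$ satisfies
$$g_i\in G_{S_{i-1}\cap S_i}\,G_{S_i\cap S_{i+1}},\qquad\text{where }S_0=S_{l+1}=\varnothing.\tag{3}$$
This implies (3) with cyclically read indices, which says that there is no coset cycle of type $S_1,\dots,S_l$.

The next proof is a linear version of Otto's amalgamation chains [10]. Related groups with retractions appear in [6], and related $p$-groups in [1].

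**Lemma 4.** *In $G$, every sequence $S_1,\dots,S_l$ with $2\le l\le n$ is acyclic.*

*Proof.* Suppose that elements $g_i\in G_{S_i}$ violate (3) for all $i$. We construct a $G$-module on which their product acts nontrivially.

Let $V_i=\mathbb F_p[G_{S_{i-1}\cap S_i}\backslash G_{S_i}]$, a right $G$-module through $\rho_{S_i}$. Let $\xi_i\in V_i$ be the trivial coset. Let $\eta_i:V_i\to\mathbb F_p$ sum the coefficients over the orbit $\xi_ig_iG_{S_i\cap S_{i+1}}$. Then $\xi_i$ is fixed by $S_{i-1}$, the functional $\eta_i$ is invariant under $S_{i+1}$, and
$$\eta_i(\xi_i)=0,\qquad\eta_i(\xi_ig_i)=1.$$

Let $F(E)$ act on $V=\bigoplus_iV_i$ by the invertible triangular maps
$$(v*e)_i=v_ie+\eta_{i-1}(v_{i-1})(\xi_ie-\xi_i)\qquad(e\in E),$$
where $\eta_0(v_0)$ means $0$. Put $\theta_i(v)=v_i+\eta_{i-1}(v_{i-1})\xi_i$.

Let $e\in S_i$. Then $V_i*e=V_i$, because $e$ fixes $\xi_{i+1}$. Also $\eta_{i-1}((v*e)_{i-1})=\eta_{i-1}(v_{i-1})$, by invariance of $\eta_{i-1}$. It follows that $\theta_i(v*e)=\theta_i(v)e$. So $V_i$ is an $F(S_i)$-submodule, and $\theta_i:V\to V_i$ is $F(S_i)$-equivariant.

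We check the relations (2) for a nonempty $T$. Put $I=\{i:T\subseteq S_i\}$ and $V_I=\bigoplus_{i\in I}V_i$. The quotient map and the maps $\theta_i$ give a homomorphism of $F(T)$-modules
$$V\longrightarrow V/V_I\ \oplus\ \bigoplus_{i\in I}V_i .$$
It is injective: if $0\ne v\in V_I$ and $i$ is least with $v_i\neq0$, then $\theta_i(v)=v_i$.

The summands $V_i$ satisfy the relations, being $G$-modules. The module $V/V_I$ has a filtration with factors $V_i$, $i\notin I$. For these $|T\cap S_i|<|T|$, so $\Phi^{\ell(|T|-1)}(F(T))$ acts trivially on each factor. By (U), $\Phi^{\ell|T|}(F(T))$ acts trivially on $V/V_I$. Thus $V$ is a $G$-module.

Put $v^{(i)}=\xi_1*g_1\cdots g_i$. We claim that $v^{(i)}\in V_1\oplus\dots\oplus V_i$ and $\eta_i(v^{(i)}_i)=1$. This is clear for $i=1$. Assume it for $i-1$. The first assertion persists because $G_{S_i}$ preserves $V_1\oplus\dots\oplus V_i$. Moreover $\theta_i(v^{(i-1)})=\xi_i$, so $\theta_i(v^{(i)})=\xi_ig_i$. Applying $\eta_i$ gives the second assertion.

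In particular $v^{(l)}\ne\xi_1$, so $g_1\cdots g_l\neq1$. ∎

### Compatibility with walks

A walk in $\Gamma$ is a word over $E\cup E^{-1}$. Let $P_S(q,r)\subseteq G$ be the set of values of walks from $q$ to $r$ that use only edges in $S$.

**Lemma 5.**

1. $P_E(q,r)\cap G_S=P_S(q,r)$.
2. *If $\beta\in G_S$, $\gamma\in G_T$ and $\beta\gamma\in P_E(q,r)$, then $\beta G_{S\cap T}$ meets $P_S(q,s)$ for some vertex $s$.*

*Proof.* For a word $w=e_1^{\epsilon_1}\cdots e_L^{\epsilon_L}$ and $f\in E\setminus S$, define the Fox derivative
$$D_f(w)=\sum_{j:\,e_j=f}\epsilon_jh_j\in\mathbb F_p[G_S],\qquad h_j=\rho_S(e_1^{\epsilon_1}\cdots e_j^{\epsilon_j}).$$
The map
$$w\mapsto\begin{pmatrix}\rho_S(w)&D_f(w)\\0&1\end{pmatrix}$$
is a representation of $F(E)$. It satisfies the relations (2) for subsets of $S$, since $D_f$ vanishes on $F(S)$. It satisfies those for all other subsets by (U). Hence $D_f(w)$ depends only on $[w]_G$.

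Define $\psi:G_S\times Q\to\mathbb F_p$ by $\psi(h,s)=1$ if $h\in P_S(q,s)$, and $\psi(h,s)=0$ otherwise. Follow a walk from $q$ to $r$ with value $g$, recording $h_j$ together with the current vertex. Initially $\psi=1$. Crossing an edge of $S$ in either direction leaves $\psi$ unchanged. Crossing any other edge leaves $h_j$ unchanged. Summing the changes of $\psi$ gives
$$\psi(\rho_S(g),r)-1=\sum_{f\notin S}\ \sum_{h\in G_S}D_f(g)_h\,\big(\psi(h,\omega f)-\psi(h,\alpha f)\big),\tag{4}$$
where $D_f(g)_h$ is the coefficient of $h$.

If $g\in G_S$, then every $D_f(g)$ vanishes. So $\psi(g,r)=1$, which proves part 1.

If $g=\beta\gamma$, compute $D_f(g)$ from an $S$-word for $\beta$ followed by a $T$-word for $\gamma$. This shows that $D_f(g)$ is supported on $\beta G_{S\cap T}$. That coset also contains $\rho_S(g)$. If $\psi$ vanished on $\beta G_{S\cap T}\times Q$, equation (4) would read $-1=0$. This proves part 2. ∎

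### Proof of Theorem A(1)

As in [4], let $H_n\le G\rtimes Q$ be generated by the elements $((1,a),[a]_Q)$, $a\in A$. Thus
$$H_n=\{(g,q):g\in P_E(1,q)\},$$
and the kernel of $H_n\to Q$ embeds in $G$. Define
$$d\big((g,q),(g',q')\big)=C(g^{-1}g').\tag{5}$$
A word leads from $(g,q)$ to $(g',q')$ exactly when its walk from $q$ ends at $q'$ and has value $g^{-1}g'$. Such a walk uses every edge of $C(g^{-1}g')$. By Lemma 5(1), some such walk uses no other edge. So $d$ is exact.

Let $x_i=(h_i,q_i)$ be a cyclic sequence of length between $3$ and $n$. Put $g_i=h_{i-1}^{-1}h_i$ and $S_i=C(g_i)$. By Lemma 4, some $g_i$ equals $\beta\gamma$ with $\beta\in G_{S_{i-1}\cap S_i}$ and $\gamma\in G_{S_i\cap S_{i+1}}$. By Lemma 5(2), we can choose this factorisation with $\beta\in P_E(q_{i-1},s)$ for some $s$. Then $z=(h_{i-1}\beta,s)$ lies in $H_n$ and satisfies (1).

So $d$ is $n$-folding, and Lemmas 2 and 3 apply. ∎

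## 4. Graphs of bounded circumference

Theorem A(2) follows from Lemma 3 and the next proposition.

**Proposition 6.** *For all $c,m$ there is $n$ such that, for every $n$-folding distance on a set $X$, every graph over $X$ of circumference at most $c$ has a scaffold.*

Let $Z$ be a finite nonempty set over $X$. Its *$s$-components* are the components of the graph on $Z$ that joins $z,z'$ when $|d(z,z')|\le s$. Call $Z$ *$L$-stable* if, for every $s$, no two distinct $s$-components can be joined by at most $L$ steps in $X$, each with $|d|\le s$.

**Lemma 7.** *For every $f:\mathbb N\to\mathbb N$ there is $b:\mathbb N\to\mathbb N$, depending only on $f$ and $m$, such that every $Z$ is contained in an $f(|Z^+|)$-stable set $Z^+$ with $|Z^+|\le b(|Z|)$.*

*Proof.* While the current set $Z$ is not $f(|Z|)$-stable, add the intermediate points of a violating sequence. Let $\kappa_j$ be the number of $j$-components. Repairing a violation at level $s$ decreases $\kappa_s$ and increases no $\kappa_j$ with $j>s$. So $(\kappa_m,\dots,\kappa_0)$ decreases lexicographically, while $|Z|$ grows by at most $f(|Z|)$.

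For a fixed initial size, consider all sequences of numerical data $(|Z|,\kappa_m,\dots,\kappa_0)$ that obey these two rules and have $\kappa_j\le|Z|$. They form a finitely branching tree with no infinite branch. König's lemma gives the bound. ∎

**Lemma 8.** *Let $d$ be $n$-folding, let $Z$ be $L$-stable, and let $Z'\supseteq Z$ satisfy $|Z'|\le\min(n,L/2)$. Let $\mathcal T$ be a tree over $X$ whose vertex set meets $Z'$ exactly in $Z$, with $d_{\mathcal T}=d$ on $Z$. Then $\mathcal T$ is a subtree of a tree $\mathcal T'\supseteq Z'$ with $d_{\mathcal T'}=d$ on $Z'$.*

*Proof.* Take a reduced scaffold $\mathcal S_0$ for the complete graph on $Z'$. Its vertex set $Y$ has at most $2|Z'|\le L$ elements. Put $\delta=d_{\mathcal S_0}$, so that $\delta\supseteq d$ on $Y$ and $\delta=d$ on $Z'$.

For $e\in E$, the condition $e\notin\delta(y,y')$ is an equivalence relation on $Y$, with $c_e$ classes, say. Any tree on the vertex set $Y$ has at least $c_e-1$ edges between distinct classes. Equality holds exactly when every class is connected in that tree.

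The tree $\mathcal S_0$ attains equality for all $e$. Summing over $e$, so does every minimum spanning tree $\mathcal S$ of the complete graph on $Y$ with weights $|\delta|$. Hence $d_{\mathcal S}\subseteq\delta$, and so $d_{\mathcal S}=d$ on $Z'$.

Construct $\mathcal S$ by Kruskal's algorithm, treating pairs inside $Z$ first among pairs of equal weight. We show by induction on $s$ that a pair inside $Z$ of weight $s$, once treated, is joined by selected edges inside $Z$.

This is clear if the pair is selected. If it is rejected, it is already joined by a path of selected edges. Every excursion of this path outside $Z$ has at most $L$ edges, all of weight at most $s-1$. By stability, the ends of the excursion lie in one $(s-1)$-component of $Z$. By induction they are joined by selected edges inside $Z$. This proves the claim.

Therefore $Z$ spans a subtree of $\mathcal S$. Replacing that subtree by $\mathcal T$ gives $\mathcal T'$. ∎

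*Proof of Proposition 6.* Assume $c\ge2$. Scaffolds of blocks can be glued at cut vertices, and scaffolds of components can be joined arbitrarily. So it suffices to treat 2-connected graphs.

In such a graph, the ends of any path lie on a common cycle. The vertices of that cycle cut the path into fewer than $c$ segments. Each segment is an edge of the cycle or closes up with an arc of it to a simple cycle, so it has length at most $c$. Thus every path has at most $D=c^2$ vertices. Take a depth-first spanning tree. Its levels lie in $\{1,\dots,D\}$, and every non-loop edge of the graph joins a vertex to an ancestor.

Define functions by downward induction. Put $f_D=0$, let $b_j$ correspond to $f_j$ by Lemma 7, and put $f_{j-1}(k)=2b_j(k+1)$.

For the root $x$, enlarge $\{x\}$ to $Z_x$ by Lemma 7 with $f_1$. If $y$ has level $j$ and parent $x$, enlarge $Z_x\cup\{y\}$ to $Z_y$ by Lemma 7 with $f_j$. Auxiliary points are always taken as new elements. All these sets have size bounded in terms of $c$ and $m$; let $n$ be such a bound.

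By construction $2|Z_y|\le f_{j-1}(|Z_x|)$, so Lemma 8 applies to $Z_x\subseteq Z_y$. Start with a scaffold for the complete graph on the root's set. Apply Lemma 8 for each further vertex, treating parents before children. The tree only grows, so earlier paths are unchanged. The final tree satisfies $d_{\mathcal T}=d$ on every $Z_y$. Since $Z_y$ contains $y$ and all its ancestors, this tree is a scaffold. ∎

## 5. Proof of Theorem B

**Part 1.** Let $A=\{a\}$, and let $M$ be generated by the partial map $1\mapsto2$ of $\{1,2\}$. Words with $M$-value $[a]_M$ have exponent sum $1$, and words with $M$-value $1$ have exponent sum $0$.

Let $H$ be a finite $A$-generated group, and let $\mathcal E$ contain a simple cycle of length at least $|H|$. Going round the cycle, label $|H|$ edges by $a$ and the others by the empty word. These labels come from a map from the vertices of the cycle to $H$. Extending that map to all vertices, we can extend the labelling to one of $\mathcal E$ that commutes over $H$. Any labelling with the same $M$-values has exponent sum $|H|$ round the cycle, so it does not commute over $F(A)$.

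**Part 2.** In the Margolis–Meakin expansion [7], two words are equal exactly when they have the same $Q$-value and the same set $\operatorname{co}_1$. Let $H$ be adequate for all cycles of length at most $n$. Adequacy for a loop shows that $H$ expands $Q$. Let $K$ be the kernel.

Choose a spanning tree of $\Gamma$. The $r=m-|Q|+1\geq 3$ other edges give a free basis $x_1,\dots,x_r$ of $\ker(F(A)\to Q)$. Let $K_j\le K$ be the image of $\langle x_1,\dots,x_j\rangle$.

Each $[x_j]_H$ is nontrivial. Otherwise $[a]_H=[w]_H$, where $a$ labels the $j$th non-tree edge and $w$ labels the tree path with the same ends. Since $\Gamma$ has no loops, both walks span trees. So their $M$-values determine their values in $F(A)$, and these differ. This contradicts adequacy for a cycle of length two.

Put $x=[x_{j+1}]_H$. We claim:

> **(∗)** No nontrivial element of the free product $K_j*\langle x\rangle$ with at most $n$ syllables maps to $1$ in $H$.

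Otherwise, represent the syllables by words in $x_1,\dots,x_j$ and by powers of $x_{j+1}$, and write them round a cycle. Adequacy gives a relabelling. The new labels have the same $M$-values, so they lie alternately in $\langle x_1,\dots,x_j\rangle$ and $\langle x_{j+1}\rangle$. They have the same $H$-values, so they are nontrivial. Their product is therefore nontrivial in $F(A)$, a contradiction.

By (∗), $|K_j|\ge3$ for $j\ge2$. Suppose that $2\le j<r$ and that $g\ne1$ lies in the $i$th derived subgroup $K_j^{(i)}$. Choose $h\in K_j\setminus\{1,g^{-1}\}$. In $K_j*\langle x\rangle$ put
$$y=gxg^{-1}x^{-1},\qquad z=hyh^{-1}.$$
Both have at most five syllables. Both lie in the kernel of the map to $K_j\times\langle x\rangle$, which is a free group. They do not commute, since the normal forms of $yz$ and $zy$ begin with $g$ and $hg$ respectively. Hence they freely generate a free group.

Put $t=\lfloor\log_4(n/5)\rfloor$. The substitution $(y,z)\mapsto([y,z],[y^{-1},z])$ takes free pairs to free pairs. Applying it $t$ times gives a nontrivial element of $\langle y,z\rangle^{(t)}$ with at most $5\cdot4^t\le n$ syllables. The images of $y,z$ lie in $K_{j+1}^{(i)}$, so (∗) gives $K_{j+1}^{(i+t)}\ne1$.

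Starting from $K_2\neq1$, we obtain $K^{((r-2)t)}\ne1$. ∎

## 6. Elementary bounds

### Groups that count trees in words

A *pattern* over a finite alphabet $B$ is a nonempty tree with oriented edges and with vertices labelled in $B$, such that adjacent vertices have different labels.

An *occurrence* of a pattern $\tau$ in a word $w=b_1^{\epsilon_1}\cdots b_L^{\epsilon_L}$ is a map $t$ from the vertices of $\tau$ to $\{1,\dots,L\}$ such that $v$ has label $b_{t(v)}$ and $t$ increases along oriented edges. It need not be injective. Put
$$\langle w,\tau\rangle=\sum_{\text{occurrences }t}\ \prod_v\epsilon_{t(v)}\in\mathbb F_p .$$
On a forest, take the product over its components. Related invariants of words appear in [9].

Sorting occurrences according to the factor that receives each vertex gives
$$\langle w_1\cdots w_l,\tau\rangle=\sum_t\prod_{i=1}^l\langle w_i,t^{-1}(i)\rangle.\tag{6}$$
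Here $t$ ranges over the maps from $\tau$ to $\{1,\dots,l\}$ that are nondecreasing along oriented edges.

Suppose that $\tau'$ arises from $\tau$ by reversing an edge whose deletion leaves $\tau_1$ and $\tau_2$. The ends of that edge have different labels, so they never receive the same position. Hence
$$\langle w,\tau\rangle+\langle w,\tau'\rangle=\langle w,\tau_1\rangle\langle w,\tau_2\rangle.\tag{7}$$

Let $\mathcal P$ be a finite set of isomorphism types of patterns that contains all one-vertex patterns and is closed under connected subtrees. Identify words that have the same values on $\mathcal P$. By (6) this is a congruence. The words $bb^{-1}$, $b^{-1}b$ and $b^p$ vanish on every pattern, as does the empty word. So the quotient is a group $G(\mathcal P)$ of order at most $p^{|\mathcal P|}$. It is minimally generated by $B$, and the generators have order $p$.

If $g$ vanishes on the members of $\mathcal P$ with fewer than $j$ vertices, then by (6) $g^p$ vanishes on those with at most $j$ vertices. So $G(\mathcal P)$ is a $p$-group.

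Deleting the letters outside $S$ preserves the values on $S$-labelled patterns and makes all other values zero. So we again have retractions $\rho_S$, subgroups $G_S$ and contents. The content $C(g)$ is the set of labels occurring in patterns $\tau\in\mathcal P$ with $\langle g,\tau\rangle\ne0$. Permutations of $B$ that preserve $\mathcal P$ induce automorphisms.

A *weight* is a monotone map $T\mapsto\|T\|$ from nonempty subsets of $B$ to positive integers. Call $S\subseteq B$ *flat* if $\|T\cap S\|<\|T\|$ whenever $T$ meets $S$ and $T\not\subseteq S$.

**Proposition 9.** *Given a weight, let $\mathcal P$ consist of the patterns in which every connected subtree, with label set $T$ say, has at most $n^{\|T\|-1}$ vertices. Then*
$$\log_p|G(\mathcal P)|\le(8|B|)^{n^{\|B\|-1}},$$
*and every sequence $S_1,\dots,S_l$ of flat sets with $2\le l\le n$ is acyclic in $G(\mathcal P)$.*

*Proof.* There are at most $4^{j-1}2^{j-1}|B|^j$ patterns on $j$ vertices. Summing over $j\le n^{\|B\|-1}$ gives the bound.

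Suppose that elements $g_i\in G_{S_i}$ violate (3) for all $i$. We construct a member of $\mathcal P$ on which $g_1\cdots g_l$ is nonzero.

*Step 1: a pattern for each factor.* Call a member of $\mathcal P$ *$i$-good* if it is oriented away from a root with label outside $S_{i-1}$, and some vertex, possibly the root, has label outside $S_{i+1}$. We show that $g_i$ is nonzero on some $i$-good pattern.

Put
$$\beta=\rho_{S_{i-1}}(g_i)^{-1},\qquad\gamma=\rho_{S_{i+1}}(\beta g_i)^{-1},\qquad x=\beta g_i\gamma.$$
Then $x\ne1$, because (3) fails, and both $\rho_{S_{i-1}}$ and $\rho_{S_{i+1}}$ kill $x$. Take a smallest $\tau\in\mathcal P$ with $\langle x,\tau\rangle\ne0$. It has a label outside $S_{i-1}$ and a label outside $S_{i+1}$. By (7) and minimality, reversing an edge only changes the sign of the value. So we may take $\tau$ to be $i$-good.

Expand $\langle\beta g_i\gamma,\tau\rangle$ by (6) and take a nonzero term. The root is not assigned to $\beta$, so no vertex is. No vertex labelled outside $S_{i+1}$ is assigned to $\gamma$. Therefore the part assigned to $g_i$ is an $i$-good subtree on which $g_i$ is nonzero.

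Let $\tau_i$ be a smallest $i$-good pattern with $\langle g_i,\tau_i\rangle\ne0$. Its labels lie in $S_i$. Let $r_i$ be its root, and let $s_i$ be a vertex with label outside $S_{i+1}$.

*Step 2: gluing.* Form $\tau$ from the disjoint union of the $\tau_i$ by adding edges $s_i\to r_{i+1}$ for $i<l$. The label of $s_i$ lies in $S_i$ and that of $r_{i+1}$ does not, so $\tau$ is a pattern.

Let $\sigma$ be a connected subtree with label set $T$, not contained in a single $\tau_i$. If $\sigma$ meets $\tau_i$, it contains $s_{i-1}$ or $r_{i+1}$, so $T\not\subseteq S_i$. The connected tree $\sigma\cap\tau_i$ has labels in $T\cap S_i$. By flatness it has at most $n^{\|T\|-2}$ vertices. Summing over $i$ shows that $\sigma$ has at most $n^{\|T\|-1}$ vertices. Hence $\tau\in\mathcal P$.

*Step 3: evaluation.* Let $t$ give a nonzero term in the expansion (6) of $\langle g_1\cdots g_l,\tau\rangle$. Every vertex $v$ then has its label in $S_{t(v)}$. So
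$$t(r_1)\le t(s_1)\le t(r_2)\le\dots\le t(s_l),\qquad t(r_{i+1})\ne i,\qquad t(s_{i-1})\ne i .$$
Upward induction gives $t(r_i)\ge i$, and downward induction gives $t(s_i)\le i$. Thus $t(r_i)=t(s_i)=i$ for all $i$.

Consequently $\tau_i\cap t^{-1}(i)$ is an $i$-good subtree and a component of $t^{-1}(i)$. So $g_i$ is nonzero on it, and by minimality it is all of $\tau_i$. Only one term survives, and
$$\langle g_1\cdots g_l,\tau\rangle=\prod_i\langle g_i,\tau_i\rangle\ne0 .\qquad∎$$

For the weight $\|T\|=|T|$ every set is flat. This proves **Theorem C(3)**.

### Connected contents

Let $G_0=G(\mathcal P_0)$, where $\mathcal P_0$ consists of the directed paths with pairwise distinct labels in $E$. This group is the image of Milnor's reduced Magnus expansion [8], taken modulo $p$. We write such a path as its sequence of labels. Repeating the last label embeds $\mathcal P_0$ in $E^m$, so $|G_0|\le p^{m^m}$.

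**Lemma 10.** *If $\pi$ is a walk in $\Gamma$ from $q$ to $r$, then the content $C$ of $[\pi]_{G_0}$ is the edge set of some walk from $q$ to $r$.*

*Proof.* Let $\chi:Q\to\{0,1\}$ indicate the component of $q$ in the graph with vertex set $Q$ and edge set $C$. For $f\in E$ put $\nabla f=\chi(\omega f)-\chi(\alpha f)$. For $f\in C$ we have $\nabla f=0$, and we write $\chi(f)$ for the common value at the two ends.

Summing the changes of $\chi$ along $\pi$ gives
$$\chi(r)-1=\sum_{f\notin C}\nabla f\,\langle\pi,f\rangle=0.$$

Now let $e_1\cdots e_k\in\mathcal P_0$ have nonzero value on $\pi$, and put $\chi(e_0)=1$. For each occurrence, sum the changes of $\chi$ between the positions of $e_{i-1}$ and $e_i$, starting at the beginning of $\pi$ if $i=1$. Adding over all occurrences, with their signs, gives
$$\big(\chi(e_i)-\chi(e_{i-1})\big)\langle\pi,e_1\cdots e_k\rangle=\sum_{f\notin C}\nabla f\,\langle\pi,e_1\cdots e_{i-1}fe_i\cdots e_k\rangle .$$
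All $e_j$ lie in $C$. So each pattern on the right belongs to $\mathcal P_0$, and its value is zero because $f\notin C$. Hence $\chi(e_i)=1$ for all $i$.

The component of $q$ therefore contains $r$ and every edge of $C$. ∎

Let $R\le G_0\rtimes Q$ be generated by the elements $((1,a),[a]_Q)$. Define a distance $d_0$ on $R$ by formula (5). By Lemma 10, $d=d_0$ has the following properties:

- **(a)** $d(hx,hy)=\bar h\,d(x,y)$.
- **(b)** $d(x,y)$ is the edge set of a walk from $\bar x$ to $\bar y$.
- **(c)** $d(1,[a])=\{(1,a)\}$ for $a\in A$.

By (b), $d_0(x,y)=\varnothing$ only if $x=y$.

Whenever (b) holds in a group mapping onto $Q$, choose for each element $h$ an $A$-word $h^\flat$ with
$$[h^\flat]_Q=\bar h,\qquad\operatorname{co}_1(h^\flat)=d(1,h).\tag{8}$$

*Proof of Theorem C(2).* An inverse monoid is $F$-inverse if each class of its least group congruence has a greatest element. It covers $M$ if it maps onto $M$ by a homomorphism that is injective on idempotents.

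For $h\in R$ put $\mu(h)=[h^\flat]_M$. Properties (a)–(c), the triangle inequality and Fact 1 give
$$\mu(1)=1,\quad\mu(h^{-1})=\mu(h)^{-1},\quad\mu(h)\mu(h')\le\mu(hh'),\quad[w]_M\le\mu([w]_R).$$
So $\{(h,s)\in R\times M:s\le\mu(h)\}$ is an inverse monoid, and its projection to $M$ is a cover. The fibre over $h\in R$ has greatest element $(h,\mu(h))$. Every group congruence identifies comparable elements, so these fibres are the classes of the least group congruence. Finally $|R|\le|Q|p^{m^m}$. ∎

### Proof of Theorem C(1)

*The weight.* Let $B=\{(x,y)\in R^2:x\ne y\}$. For $W\subseteq R$ put $\Delta(W)=\bigcup_{x,y\in W}d_0(x,y)$. For $T\subseteq B$ let $V(T)\subseteq R$ be the set of entries of its pairs. Then
$$\|T\|=|\Delta(V(T))|$$
is a weight with values at most $m$. By (a), it is invariant under left multiplication by $R$. Let $G$ now denote the group of Proposition 9 for this weight. The group $R$ acts on $G$.

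A *ball* is a set $W(x,S)=\{y\in R:d_0(x,y)\subseteq S\}$. Any of its points can serve as its centre.

If $W=W(x,S)$, then $B\cap W^2$ is flat. Indeed, suppose that $T$ meets $W^2$ and is not contained in it. Then $\Delta(V(T\cap W^2))\subseteq S$. But $V(T)$ has points both inside and outside $W$, so $\Delta(V(T))\not\subseteq S$. We abbreviate $G_{B\cap W^2}$ to $G_W$.

*The group.* Let $(\mathbf e_x)_{x\in R}$ be the standard basis of $\mathbb F_p^R$. Because $\mathcal P$ contains the one-vertex patterns, there is a homomorphism
$$\partial:G\to\mathbb F_p^R,\qquad\partial(x,y)=\mathbf e_y-\mathbf e_x .$$
It is $R$-equivariant, and it maps $G_W$ onto the vectors supported on $W$ with coordinate sum zero. Put
$$H=\{(g,x)\in G\rtimes R:\ \partial g=\mathbf e_x-\mathbf e_1\}.$$
This is a subgroup. It maps onto $R$, and hence onto $Q$ with $p$-group kernel. For $a\in A$ put $[a]_H=\big((1,[a]_R),[a]_R\big)$.

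*The distance.* Define
$$d\big((g,x),(g',y)\big)=\Delta\big(\{x,y\}\cup V(C(g^{-1}g'))\big).$$
Equivalently,
$$d\big((g,x),(g',y)\big)\subseteq S\iff y\in W(x,S)\ \text{ and }\ g^{-1}g'\in G_{W(x,S)}.\tag{9}$$
For fixed $S$ the right side is an equivalence relation, so $d$ is a distance.

Properties (a) and (c) are inherited from $d_0$. So is (b), because for $x\in W$ the set $\Delta(W)=\bigcup_{z\in W}d_0(x,z)$ is a union of edge sets of walks starting at $\bar x$.

Let $A'=A\sqcup H$. The new letter $h$ has $H$-value $h$ and abbreviates the word $h^\flat$ of (8). By (a), (c) and (8), every letter $b\in A'$ satisfies $d(x,x[b]_H)=\operatorname{co}_{\bar x}(b)$. The triangle inequality gives $d(x,x[w]_H)\subseteq\operatorname{co}_{\bar x}(w)$ for all words $w$. Any two points $x,y$ are joined by the single letter $x^{-1}y$, for which equality holds. So $d$ is exact.

*Folding.* Let $x_i=(h_i,y_i)$ be a cyclic sequence in $H$ of length between $3$ and $n$. Put
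$$S_i=d(x_{i-1},x_i),\qquad W_i=W(y_{i-1},S_i)=W(y_i,S_i),\qquad g_i=h_{i-1}^{-1}h_i\in G_{W_i}.$$
By Proposition 9, some $g_i$ equals $\beta\gamma$ with $\beta\in G_{W'}$ and $\gamma\in G_{W''}$, where
$$W'=W_{i-1}\cap W_i=W(y_{i-1},S_{i-1}\cap S_i),\qquad W''=W_i\cap W_{i+1}=W(y_i,S_i\cap S_{i+1}).$$

The vector
$$\nu=\mathbf e_{y_{i-1}}+\partial\beta=\mathbf e_{y_i}-\partial\gamma$$
is supported on $W'\cap W''$ and has coordinate sum $1$. We may therefore choose $y\in W'\cap W''$ and $\zeta\in G_{W'\cap W''}$ with $\partial\zeta=\mathbf e_y-\nu$. Then $z=(h_{i-1}\beta\zeta,y)$ lies in $H$. Since $\beta\zeta\in G_{W'}$ and $\zeta^{-1}\gamma\in G_{W''}$, condition (9) shows that $z$ satisfies (1).

So $d$ is $n$-folding, and $H$ is adequate by Lemmas 2 and 3.

*Size.* We have $|R|\le mp^{m^m}$, so $8|B|\le p^{5m^m}$. Proposition 9 and $n\ge2$ give
$$\log_p\frac{|H|}{|Q|}\le m^m+p^{5m^mn^{m-1}}\le p^{5(mn)^m}.\qquad∎$$
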